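\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\WKL}{\mathsf{WKL}_0}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\ATR}{\mathsf{ATR}_0}
\newcommand{\PCA}{\Pi^1_1\mbox{-}\mathsf{CA}_0}
\newcommand{\PTR}{\Pi^1_1\mbox{-}\mathsf{TR}_0}
\newcommand{\SID}{\Sigma^1_1\mbox{-}\mathsf{ID}_0}
\newcommand{\TDC}{\Sigma^1_1\mbox{-}\mathsf{TDC}_0}
\newcommand{\RT}{\mbox{-}\mathsf{RT}}
\newcommand{\DGP}{\mbox{-}\mathsf{DGP}}
\newcommand{\ART}{\mbox{-}\mathsf{ART}}
\newcommand{\OVW}{\mathsf{OVW}^0}
\newcommand{\St}{\mathsf{St}}
\newcommand{\Succ}{\mathsf{Succ}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\lfin}{\leq_{\mathrm{fin}}}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}

\newtheorem{theorem}{Theorem}[section]
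\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The reverse mathematics of the Dual Galvin--Prikry theorem and of Ramsey spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the strength of the infinite-dimensional Dual Ramsey theorem of Carlson and Simpson. Its restrictions to open, arithmetic, Borel and analytic colorings are equivalent to $\ATR$, $\PCA$, $\PTR$ and $\SID$, respectively. The proofs rest on a transfinite fusion which works in any Ramsey space, and give the same classification for Milliken's theorems on block sequences and strong subtrees. For Todorcevic's Abstract Ramsey theorem, the last three equivalences persist but the first one fails: its open case is equivalent to $\Sigma^1_1$ transfinite dependent choice, which lies strictly between $\ATR$ and $\PCA$.
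\end{abstract}

\section{Introduction}

Galvin and Prikry~\cite{GP} proved that every Borel 2-coloring of the infinite subsets of~$\NN$ is constant on the infinite subsets of some infinite set, and Silver~\cite{Silver} extended this to analytic colorings. In 1984, Carlson and Simpson~\cite{CS} obtained the same conclusion for partitions. Write $(\NN)^k$ for the partitions of $\NN$ with exactly $k \leq \omega$ blocks, and $(p)^k$ for those which are coarser than~$p$.

\begin{theorem}[Dual Galvin--Prikry theorem~\cite{CS}]\label{thm:dgp}
For every Borel, or even analytic, class $\C \subseteq (\NN)^\omega$, there is some $p \in (\NN)^\omega$ such that $(p)^\omega$ is included in~$\C$ or disjoint from it.
\end{theorem}

The Dual Ramsey theorem, which concerns Borel colorings of $(\NN)^k$ for finite~$k$, is a consequence of this statement. Both are conveniently phrased with words. For $n \leq \omega$, an \emph{$n$-variable word} over a finite alphabet~$A$ is a word over $A \sqcup \{x_i : i<n\}$ in which all the variables occur, with first occurrences in increasing order. If $|v| \leq n$, then $w[v]$ is obtained from such a word~$w$ by cutting it before the first $x_{|v|}$, if there is one, and substituting $v(i)$ for~$x_i$. Given a pointclass~$\Gamma$, we let $\Gamma\DGP$ be the statement:
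\begin{quote}
For every finite alphabet~$A$ and every $\Gamma$ class $\C$ of $\omega$-variable words over~$A$, there is an $\omega$-variable word~$W$ such that $\C$ contains all or none of the $\omega$-variable words $W[U]$.
\end{quote}
Theorem~\ref{thm:dgp} is the case of one letter, which names the block of~$0$.

These theorems share one pattern of proof, which derives an infinite-dimensional partition theorem from a pigeonhole principle. Carlson~\cite{Carlson} axiomatized it, and Todorcevic~\cite[Chapter 4]{Todorcevic} gave it its general form. We recall the notion of Ramsey space in Section~\ref{sec:spaces}.

\begin{theorem}[Abstract Ramsey theorem~\cite{Todorcevic}]
In a Ramsey space, every analytic class is Ramsey.
\end{theorem}

We write $\Gamma\ART$ for its restriction to $\Gamma$ classes, and $\Gamma\RT$ for the classical theorem about $\Gamma$ classes of infinite sets. Our aim is to find the axioms needed for $\Gamma\DGP$ and $\Gamma\ART$.

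\subsection{Reverse mathematics}

We work in subsystems of second-order arithmetic over the base theory $\RCA$, and follow Simpson~\cite{SOSOA}. Besides arithmetic comprehension ($\ACA$) and its extension by $\omega$-jumps ($\ACA^+$), we need the following systems, each of which includes $\ACA$. They are listed by strictly increasing strength.
\begin{itemize}
\item $\ATR$ allows to iterate arithmetic operators along any well-order.
\item $\TDC$ is the system of \emph{transfinite dependent choice}. For $\varphi$ in $\Sigma^1_1$ and a well-order~$L$, it asserts that if $\forall b\forall Z \exists W \varphi(b,Z,W)$, then some sequence $(W_b)_{b \in L}$ satisfies $\varphi(b,W_{<b},W_b)$ for all $b \in L$. Here $W_{<b} = \{\langle c,n\rangle : c <_L b,\ n \in W_c\}$. R\"uede~\cite{Ruede1,Ruede2} showed that its proof-theoretic ordinal is $\varphi\omega00$, while that of $\ATR$ is $\Gamma_0 = \varphi100$.
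\item $\PCA$ is comprehension for $\Pi^1_1$-formulas.
\item $\PTR$ allows to iterate $\Pi^1_1$ operators along any well-order.
\item $\SID$ is the system of \emph{$\Sigma^1_1$ inductive definitions}. For each $\Sigma^1_1$ operator~$\Phi$, it gives a pre-well-ordered set $F$ such that $F_{\leq n} = F_{<n} \cup \Phi(F_{<n})$ for all $n \in F$, and $\Phi(F) \subseteq F$. Restricting it to monotone operators yields the same system~\cite{MT}.
\end{itemize}
Following the computability-theoretic work of Solovay~\cite{Solovay}, the classical theorem was completely classified in the 1980s.

\begin{theorem}[{\cite{FMS}, \cite[V.9.7, VI.6.4, \S VI.7]{SOSOA}, \cite{Tanaka}}]\label{thm:classical}
Over $\RCA$, the statement $\Gamma\RT$ is equivalent to $\ATR$ for $\Gamma = \Delta^0_1, \Sigma^0_1$; to $\PCA$ for $\Gamma = \Delta^0_2$ and $\Gamma = \Sigma^0_k$ with $k \geq 2$; to $\PTR$ for $\Gamma = \Delta^1_1$; and to $\SID$ for $\Gamma = \Sigma^1_1$.
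\end{theorem}

Carlson and Simpson asked for an analysis of their dual theorems. The work on this problem has so far concerned finite dimensions. Slaman~\cite{Slaman} proved the Dual Ramsey theorem in $\PCA$. Miller and Solomon~\cite{MS} gave lower bounds, and Dzhafarov, Flood, Solomon and Westrick~\cite{DFSW} studied the effect of the representation of the coloring. The underlying pigeonhole principle is the Ordered Variable Word theorem $\OVW$. It gives, for each finite coloring of the words over~$A$, an $\omega$-variable word~$W$, which can be taken ordered, such that all the words $W[u]$ with $u \in A^{<\omega}$ have the same color. Angl\`es d'Auriac, Liu, Mignoty and Patey~\cite{ALMP} proved it in $\ACA$. Liu and Patey~\cite{LP} showed that it has low${}_2$ solutions, and deduced that the open Dual Ramsey theorem for $k$ blocks is equivalent to $\ACA$ for each finite $k \geq 4$. Conservation theorems for the lowest dimensions followed~\cite{LHP,Patey}. We know of no earlier upper bound for $\Gamma\DGP$ or $\Gamma\ART$.

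\subsection{Main contributions}

Our first theorem settles the infinite-dimensional case of the problem of Carlson and Simpson.

\begin{maintheorem}\label{main:dgp}
Over $\RCA$:
\begin{enumerate}
\item $\Delta^0_1\DGP$ and $\Sigma^0_1\DGP$ are equivalent to $\ATR$;
\item $\Delta^0_2\DGP$ and $\Sigma^0_k\DGP$, for each $k \geq 2$, are equivalent to $\PCA$;
\item $\Delta^1_1\DGP$, the Borel Dual Galvin--Prikry theorem, is equivalent to $\PTR$;
\item $\Sigma^1_1\DGP$ is equivalent to $\SID$.
\end{enumerate}
The same holds for each fixed alphabet, and in particular for partitions.
\end{maintheorem}

The reversals come from Theorem~\ref{thm:classical}, so the content is in the upper bounds. The usual proof of Theorem~\ref{thm:dgp} repeatedly asks whether some partition is homogeneous, which is a $\Sigma^1_2$ question. For subsets of~$\NN$, one avoids such questions by building long sequences which decrease modulo finite sets. This fails for partitions. If $p$ has only infinite blocks and $p_n$ merges its first $n$ blocks, then no member of $(\NN)^\omega$ is coarser than each $p_n$ outside a finite set.

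We use instead transfinite sequences which decrease exactly, and which converge because each finite approximation is attended to only once. This works in every Ramsey space. Call a space \emph{tame} if its pigeonhole principle can be solved with a fixed transfinite number of jumps.

\begin{maintheorem}\label{main:upper}
$\ATR$ proves that the open classes of every tame Ramsey space are Ramsey. Moreover, items 2--4 of Main Theorem~\ref{main:dgp} hold for $\Gamma\ART$ in place of $\Gamma\DGP$.
\end{maintheorem}

Thus, above the open level, no Ramsey space costs more than the classical one, once its axioms are granted. At the open level, tameness cannot be dropped, and the general theorem falls outside the five usual systems of reverse mathematics.

\begin{maintheorem}\label{main:tdc}
Over $\RCA$, both $\Delta^0_1\ART$ and $\Sigma^0_1\ART$ are equivalent to $\TDC$.
\end{maintheorem}

We are not aware of another combinatorial theorem equivalent to this system. The reversal builds a Ramsey space in which solving the pigeonhole principle evaluates a choice function at a real given by the coloring.

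\subsection{Organization of the paper}

Section~\ref{sec:spaces} introduces Ramsey spaces and transfinite fusion. Open classes are treated in Section~\ref{sec:open} and the higher levels in Section~\ref{sec:borel}, which completes the proof of Main Theorem~\ref{main:upper}. Main Theorems~\ref{main:dgp} and~\ref{main:tdc} are proved in Sections~\ref{sec:dual} and~\ref{sec:tdc}. Section~\ref{sec:applications} gives applications to Milliken's theorems.

\subsection{Notation}

\emph{Sequences.} We write $\epsilon$ for the empty sequence, $s \cdot j$ for concatenation and $\preceq$ for the prefix relation. Finite sequences are coded bijectively by $\#\epsilon = 0$ and $\#(s\cdot j) = \langle \#s,j\rangle+1$, with the Cantor pairing. So $\#s \geq |s|$, and $\#s$ exceeds the entries of~$s$ and the codes of its proper prefixes. We use $s$ for $\#s$ in indices. For a set~$Z$, we let $(Z)_b = \{n : \langle b,n\rangle \in Z\}$.

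\smallskip\noindent
\emph{Classes.} A closed subclass of $\NN^\NN$ is coded by a tree, which may have dead ends. An open class is coded by a set $O$ of finite sequences closed under extension, and is then written~$[O]$. A $\Delta$ class is given by a pair of equivalent $\Sigma$ and $\Pi$ formulas. Parameters are always allowed. Recall that $\ACA$ proves arithmetic transfinite induction.

\section{Ramsey spaces and transfinite fusion}\label{sec:spaces}

\subsection{Ramsey spaces}

Let $T \subseteq \NN^{<\NN}$ be a tree, $\lfin$ a quasi-order on~$T$, and $\St$ a map sending each $x \in T$ to a finite subtree of $\NN^{<\NN}$. The paths through $T$ are called \emph{reservoirs}. For reservoirs $X$ and~$Y$:
\begin{itemize}
\item $X \leq Y$ means $\forall n \exists m\ (X\uh n \lfin Y \uh m)$.
\item $\St(Y) = \bigcup_n \St(Y\uh n)$ is the tree of \emph{stems} of~$Y$. We let $\Succ_Y(s) = \{j : s \cdot j \in \St(Y)\}$, and $[s,Y]$ is the class of paths through $\St(Y)$ extending~$s$.
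\item The \emph{depth} $d_Y(s)$ of $s \in \St(Y)$ is the least $n$ with $s \in \St(Y\uh n)$.
\item $X \leq_s Y$ means that $s \in \St(Y)$, $X \leq Y$ and $X \uh d_Y(s) = Y \uh d_Y(s)$.
\end{itemize}

\begin{definition}[$\RCA$]\label{def:space}
$\R = (T,\lfin,\St)$ is a \emph{Ramsey space} if the following hold for all reservoirs $X$ and~$Y$.
\begin{itemize}
\item[(R1)] Each $x \in T$ has finitely many $\lfin$-predecessors. If $x \preceq y$, then $\St(x) \subseteq \St(y)$. If $X \leq Y$, then $\St(X) \subseteq \St(Y)$.
\item[(R2)] $\epsilon \in \St(Y)$, and $\Succ_Y(s)$ is infinite for every $s \in \St(Y)$.
\item[(R3)] If $X \leq Y$ and $s \in \St(X)$, then there is $Y' \leq_s Y$ such that every extension of $s$ in $\St(Y')$ belongs to $\St(X)$.
\item[(R4)] If $s \in \St(Y)$ and $E \subseteq \NN$, then there is $Y' \leq_s Y$ such that $\Succ_{Y'}(s)$ is included in~$E$ or disjoint from it.
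\end{itemize}
A class $\C \subseteq \NN^\NN$ is \emph{Ramsey} if for every reservoir $Y$ and $a \in \St(Y)$, there is $X \leq_a Y$ such that $[a,X]$ is included in~$\C$ or disjoint from it.
\end{definition}

These are the finitization, amalgamation and pigeonhole axioms of~\cite[Chapter 4]{Todorcevic}, written for trees. We have added one non-degeneracy condition: the sets $\Succ_Y(s)$ are asked to be infinite, and not merely non-empty.

In the classical space, $T$ is the tree of increasing sequences, $\lfin$ is inclusion of ranges, and $\St(x) = \{y : y \lfin x\}$. Its axioms are provable in $\RCA$, so $\Gamma\ART$ implies $\Gamma\RT$.

Note that $X \leq_s Y$ implies $d_X(s) = d_Y(s)$, so $\leq_s$ is transitive. Also,
\begin{equation}\label{eq:depth}
d_Y(s\cdot j) > d_Y(s) \quad \mbox{whenever } s\cdot j \in \St(Y).
\end{equation}
Indeed, (R4) with $E = \{j\}$ and (R2) give $Y' \leq_s Y$ with $s \cdot j \notin \St(Y')$, and $\St(Y')$ includes $\St(Y \uh d_Y(s))$.

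Until the end of Section~\ref{sec:borel}, we fix a Ramsey space $\R$, a reservoir~$Y$ and a stem $a \in \St(Y)$.

\subsection{Transfinite fusion}

Let $L$ be a set of extensions of~$a$, equipped with a well-order $<_L$, and let $(Y_s)_{s\in L}$ be reservoirs. Add a greatest element $\infty$ to~$L$. For $s \in L \cup \{\infty\}$, let $Y^-_s$ be $Y$ if $s$ is the least element, and otherwise the pointwise limit of $(Y_r)_{r <_L s}$, if it exists. In particular, $Y^-_s = Y_r$ when $r$ is the predecessor of~$s$.

\begin{definition}
$(Y_s)_{s \in L}$ is a \emph{fusion sequence} if for each $s \in L$, the limit $Y_s^-$ exists and is a reservoir, and either $Y_s = Y_s^-$ or $Y_s \leq_s Y_s^-$.
\end{definition}

The order $<_L$ is arbitrary, so a stem of small depth may be treated after infinitely many deeper ones. This does not prevent convergence.

\begin{lemma}[Fusion, $\ACA$]\label{lem:fusion}
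For every fusion sequence, $X = Y^-_\infty$ exists and is a reservoir. Moreover, $X \leq_a Y$, and $X \leq Y_s \leq Y_s^-$ for all $s \in L$.
\end{lemma}
\begin{proof}
Let $F_n = \{s \in L : Y_s \uh n \neq Y_s^- \uh n\}$. We show by induction that $F_n$ is finite. We have $F_0 = \emptyset$. Suppose that $F_n$ is finite. By transfinite induction on $s \in L \cup \{\infty\}$, the first $n$ values of $Y_s^-$ exist and are those of $Y_r$, where $r$ is the last element of $F_n$ before~$s$, or those of $Y$ if there is no such~$r$. So $Y_s^-\uh n$ ranges over a finite set $J \subseteq T$. If $s \in F_{n+1}$, then $s$ has depth at most $n$ in $Y_s^-$. Hence $F_{n+1} \subseteq \bigcup_{x \in J} \St(x)$, which is finite.

It follows that $X$ exists and is a path through~$T$. Next, by transfinite induction on $s \in L \cup \{\infty\}$, we have $Y_s^- \leq Y$, and $Y_s^- \leq Y_r$ for $r <_L s$. Indeed, each prefix of $Y_s^-$ is a prefix of some $Y_{r'}$ with $r \leq_L r' <_L s$, and $Y_{r'}$ is below $Y_r$ and~$Y$.

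Finally, let $d = d_Y(a)$. An extension of $a$ has depth at least $d$ in any reservoir starting with $Y \uh d$. By transfinite induction, no stage changes the first $d$ values.
\end{proof}

The lemma also applies to initial segments of~$L$. So when a fusion sequence is built by recursion, $Y_s^-$ is available at stage~$s$. If $s \notin \St(Y_s^-)$, we always let $Y_s = Y_s^-$. This case never occurs for a stem $s$ of the limit.

\subsection{Iterating the pigeonhole principle}

\begin{definition}[$\ATR$]
$\R$ is \emph{tame} if there is a well-order $\gamma$ such that every instance $(Z,s,E)$ of (R4) has a solution computable from the $\gamma$th jump of $\R \oplus Z \oplus E$.
\end{definition}

Being an instance of (R4), and being a solution to it, are arithmetic properties. So if $\ACA^+$ proves (R4) for a computable space, then $\ATR$ proves that this space is tame. One can take $\gamma = \omega^2$, since the sets computable from the $(\omega \cdot n)$th jumps of a given set form a coded $\omega$-model of $\ACA^+$.

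\begin{lemma}\label{lem:iterate}
Assume either $\TDC$, or $\ATR$ and that $\R$ is tame. Then one can carry out any recursion along a well-order in which each stage solves an instance of (R4) defined arithmetically from the earlier stages.
\end{lemma}
\begin{proof}
In the first case, apply dependent choice to the formula ``if the data $Z$ define an instance at stage~$b$, then $W$ solves it''. In the second case, use arithmetic transfinite recursion. At each stage, form the $\gamma$th jump of the instance, and then take the solution of least index computable from it.
\end{proof}

\section{Open classes}\label{sec:open}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:open}
Assume either $\TDC$, or $\ATR$ and that $\R$ is tame. Then every open class is Ramsey.
\end{theorem}

We work under these assumptions and fix an open class~$[O]$. We first homogenize along a well-founded tree of stems. We then show that if $[O]$ cannot be avoided, one such tree captures enough of it. The idea of defining this tree by domination comes from the theory of encodable sets~\cite{Solovay}.

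\subsection{Well-founded trees of stems}

A \emph{tree above $a$} is a set $B$ of extensions of $a$ which contains $a$ and is closed under prefixes of length at least~$|a|$.

\begin{lemma}\label{lem:clopen}
Let $B$ be a well-founded tree above~$a$. There is $X \leq_a Y$ such that either $\St(X) \cap B \cap O = \emptyset$, or every $P \in [a,X]$ has a prefix in $B \cap O$.
\end{lemma}
\begin{proof}
Well-order $B$ so that each node comes after its proper extensions, for instance by the Kleene--Brouwer order. We build a fusion sequence $(Y_s)_{s \in B}$ and bits $h(s)$, with the convention that $h(s) = 0$ for $s \notin B$. At stage~$s$:
\begin{itemize}
\item If $s \in O$, let $h(s) = 1$ and $Y_s = Y_s^-$.
\item If $s \notin O$ and $s \in \St(Y_s^-)$, use (R4) to get $Y_s \leq_s Y_s^-$ such that $h(s \cdot j)$ is constant for $j \in \Succ_{Y_s}(s)$. Let $h(s)$ be this constant.
\item Otherwise, let $h(s) = 0$.
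\end{itemize}
Lemma~\ref{lem:iterate} allows this recursion. Let $X$ be the limit. If $s \in (\St(X) \cap B) \setminus O$, then $h(s\cdot j) = h(s)$ for all $j \in \Succ_X(s)$.

Suppose that $h(a) = 0$. By induction on the length, every $s \in \St(X) \cap B$ has $h(s) = 0$, and so is not in~$O$. Suppose that $h(a) = 1$, and let $P \in [a,X]$. Starting from~$a$, the prefixes of $P$ have value~$1$, and hence stay in~$B$, up to and including the first one in~$O$. Since $B$ is well-founded, there is such a prefix.
\end{proof}

\subsection{Fast reservoirs}

\begin{lemma}\label{lem:fast}
Every $X \leq_a Y$ has some $X' \leq_a X$ such that $j \geq \#(X' \uh d_{X'}(s))$ whenever $s \succeq a$ and $s \cdot j \in \St(X')$.
\end{lemma}
\begin{proof}
We apply (R4) $\omega$ times, starting from $X_0 = X$. At step~$i$, among the extensions of $a$ in $\St(X_i)$ not yet treated, pick one of least depth~$d_i$, say $s_i$. Apply (R4) to $s_i$ and $E = \{j : j \geq \#(X_i \uh d_i)\}$ to obtain $X_{i+1} \leq_{s_i} X_i$. By (R2), $\Succ_{X_{i+1}}(s_i) \subseteq E$.

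The step preserves $X_i \uh d_i$, so the sequence $(d_i)$ is non-decreasing. It is unbounded because each $\St(x)$ is finite. Hence the limit $X'$ satisfies $X' \uh d_i = X_i \uh d_i$ for all~$i$. Every extension $s$ of $a$ in $\St(X')$ is therefore some $s_i$, with $d_i = d_{X'}(s)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:open}}

Let $U$ be the tree of all $x \in T$ such that
\begin{itemize}
\item $x$ is comparable with $Y \uh d_Y(a)$;
\item every prefix of $x$ is $\lfin$-below some prefix of~$Y$;
\item no extension of $a$ belongs to $\St(x) \cap O$.
\end{itemize}
The paths through $U$ are exactly the $X \leq_a Y$ with $[a,X] \cap [O] = \emptyset$. If there is one, we are done. So assume that $U$ is well-founded, and let
\[
B = \{a\} \cup \big\{ a \cdot j_0 \cdots j_k : \exists x \in U\ \big(|x| = k \wedge \forall i \leq k\ \#(x \uh i) \leq j_i\big) \big\}.
\]
This is a tree above~$a$. It is well-founded, since an infinite path through $B$ would bound an infinite subtree of~$U$, and K\"onig's lemma would give a path through~$U$. By Lemma~\ref{lem:clopen}, it remains to show that no $X \leq_a Y$ satisfies $\St(X) \cap B \cap O = \emptyset$.

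Suppose that $X$ does, and let $X' \leq_a X$ be given by Lemma~\ref{lem:fast}. We show by induction on $n$ that $X' \uh n \in U$, which is a contradiction. The first two conditions hold since $X' \leq_a Y$. For the third, it is enough to check that every extension $s$ of $a$ in $\St(X' \uh n)$ belongs to~$B$.

This is clear for $s = a$, so let $s = a \cdot j_0 \cdots j_k$. By~\eqref{eq:depth}, $k < n$, and the stem $a \cdot j_0 \cdots j_{i-1}$ has depth at least~$i$ in~$X'$. By the choice of~$X'$, we get $j_i \geq \#(X' \uh i)$ for every $i \leq k$. By the induction hypothesis, $X' \uh k \in U$. So $X' \uh k$ witnesses that $s \in B$. \qed

\medskip
The proof gives more than the statement. Say that $X \leq_a Y$ \emph{settles} $(Y,a,O)$ if either $X$ is a path through~$U$, or $U$ is well-founded and every extension of $a$ in $\St(X) \setminus O$ belongs to~$B$. Then $[a,X]$ is disjoint from $[O]$ in the first case, and included in $[O]$ in the second. We have shown that such an $X$ exists. Once it is known whether $U$ has a path, settling is an \emph{arithmetic} property of~$X$.

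\section{Borel and analytic classes}\label{sec:borel}

We now prove the upper bounds for the higher levels, without assuming tameness.

\begin{theorem}\label{thm:higher}
For each $k \geq 1$, $\PCA \vdash \Sigma^0_k\ART$. Moreover, $\PTR \vdash \Delta^1_1\ART$ and $\SID \vdash \Sigma^1_1\ART$.
\end{theorem}

\begin{proof}[Proof of Main Theorem~\ref{main:upper}]
The first sentence is part of Theorem~\ref{thm:open}. The upper bounds are Theorem~\ref{thm:higher}. The reversals follow from Theorem~\ref{thm:classical}, since $\Gamma\ART$ implies $\Gamma\RT$.
\end{proof}

The overall strategy at each level is that of the classical case~\cite{Solovay,SOSOA,Tanaka}. To fit it into a fusion sequence, we give each stem a single task, read from its length. For $s \succeq a$, let $\sigma(s)$ be the finite sequence with code $|s|-|a|$. For $P \succeq a$ infinite and a finite sequence~$\sigma$, let $P_\sigma = P \uh (|a| + \#\sigma)$. Thus $\sigma(P_\sigma) = \sigma$ and $P_\epsilon = a$.

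\subsection{Finite levels}

Recall that $\PCA$ proves that every set belongs to a countable coded $\beta$-model, that is, an $\omega$-model which is correct about $\Sigma^1_1$-formulas~\cite[VII.2.10]{SOSOA}.

Let us first recall why $\PCA$ includes $\TDC$, so that Theorem~\ref{thm:open} applies. By absorbing its witness into~$W$, we may assume that the formula $\varphi$ in the choice scheme is arithmetic. Take a $\beta$-model $\M$ containing the parameters. By transfinite induction on $b \in L \cup \{\infty\}$, every choice sequence in $\M$ defined below some $c \leq_L b$ extends to one in $\M$ defined below~$b$. Successor steps follow from $\Sigma^1_1$-correctness. At a limit, extend inside $\M$ along a cofinal $\omega$-sequence, take the union outside~$\M$, and use $\Sigma^1_1$-correctness again.

\begin{lemma}[$\PCA$]\label{lem:simultaneous}
Let $([O_s])_{s \succeq a}$ be open classes. There is $X \leq_a Y$ such that for each $s \succeq a$ in $\St(X)$, the class $[s,X]$ is included in $[O_s]$ or disjoint from it.
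\end{lemma}
\begin{proof}
Let $\M$ be a countable coded $\beta$-model containing all the data. If $Z \in \M$ is a reservoir and $s \in \St(Z)$, then by the last paragraph of Section~\ref{sec:open}, some member of $\M$ settles $(Z,s,O_s)$. For members of~$\M$, settling is arithmetic in the code of~$\M$. Order the extensions of $a$ by their codes, and let $Y_s$ be the member of $\M$ of least index which settles $(Y_s^-,s,O_s)$. This fusion sequence has length~$\omega$, and its limit is as required.
\end{proof}

We prove $\Sigma^0_k\ART$ by external induction on~$k$. The case $k=1$ is Theorem~\ref{thm:open}. A $\Sigma^0_{k+1}$ class is defined by $k$ alternating number quantifiers followed by a formula $\theta(n,P)$, which is $\Sigma^0_1$ or $\Pi^0_1$, and where $n$ codes the quantified numbers. Apply Lemma~\ref{lem:simultaneous}, where $[O_s]$ is defined by $\theta(|s|-|a|,\cdot)$ or its negation. Which alternative holds at $s$ is arithmetic, since $[s,X]$ misses $[O_s]$ iff no extension of $s$ lies in $\St(X) \cap O_s$. So there is a set $H$ such that for all $P \in [a,X]$,
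\[
\theta(n,P) \iff P\uh(|a|+n) \in H.
\]
On $[a,X]$, our class agrees with a $\Sigma^0_k$ class with parameter~$H$. We conclude by the induction hypothesis applied below~$X$.

\subsection{Borel classes}

Work in $\PTR$. By Souslin's theorem~\cite[\S V.3]{SOSOA}, a $\Delta^1_1$ class $\C$ has a Borel code. We take it to be a well-founded tree $\Lambda$ with an open class $\C_\sigma$ at each leaf. At any other node, $\C_\sigma$ is the union of the complements of the classes at its children, and $\C = \C_\epsilon$.

Let $L = \{s \succeq a : \sigma(s) \in \Lambda\}$. Order it by the Kleene--Brouwer order of $\sigma(s)$, breaking ties by codes. We build a fusion sequence and bits $h(s)$. Consider a stage $s \in \St(Y_s^-)$.
\begin{itemize}
\item If $\sigma(s)$ is a leaf, let $O_s$ code $\C_{\sigma(s)}$. Otherwise, let $O_s$ consist of the extensions of those $r \in L$ such that $\sigma(r)$ is a child of $\sigma(s)$ and $h(r) = 0$. All such $r$ precede~$s$.
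\item Let $Y_s$ settle $(Y_s^-,s,O_s)$. Let $h(s) = 1$ if $[s,Y_s] \subseteq [O_s]$, and $h(s) = 0$ otherwise.
\end{itemize}
At the other stages, let $h(s) = 0$. The hyperjump of the data tells which case of settling applies, and computes a canonical $Y_s$, namely the one given by the leftmost path of the corresponding tree of witnesses. So this is a $\Pi^1_1$ transfinite recursion.

Let $X$ be the limit, and $P \in [a,X]$. For each $\sigma \in \Lambda$, we have $h(P_\sigma) = 1$ iff $P \in [O_{P_\sigma}]$. At a leaf, this means $P \in \C_\sigma$. At another node, it means that $h(P_{\sigma'}) = 0$ for some child~$\sigma'$. Thus $\sigma \mapsto h(P_\sigma)$ is the evaluation map of the code at~$P$. So $P \in \C$ iff $h(a) = 1$, and this does not depend on~$P$.

\subsection{Inductive definitions with choices}

For analytic classes, the order of the fusion is not known in advance. A \emph{history} $H$ is a linear order $L$ on a subset of $\NN$, together with a function $X_n$ for each $n \in L$. We write $H_{<n}$ for its restriction to the predecessors of~$n$.

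\begin{lemma}[$\SID$]\label{lem:id}
Let $\psi(n,H,X)$ be arithmetic. There is a history $H$ whose order $L$ is a well-order, such that $\psi(n,H_{<n},X_n)$ holds for all $n \in L$, and $\psi(n,H,X)$ fails for all $n \notin L$ and all~$X$.
\end{lemma}
\begin{proof}
By the normal form theorem, there is a tree $T_H$, uniformly arithmetic in~$H$, whose paths $f$ code the pairs $(n,X)$ with $n \notin L$ and $\psi(n,H,X)$, together with a witness. We arrange that $f(0) = n$.

We define an operator $\Phi$ on sets which consist of a history~$H$, coded by its order and the graphs of its functions, and of a set of \emph{flags}. A flag is a pair $(c,p)$, where $p$ is a non-empty finite sequence. Let $c_H(p) = |L \cap [0,p(0)]|$. A flag $(c,p)$ of the set is \emph{live} if $c = c_H(p)$.
\begin{enumerate}
\item If no flag is live, $\Phi$ adds all the flags $(c_H(p),p)$ such that $p$ extends to a path through~$T_H$.
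\item If some flags are live, and their sequences together with $\epsilon$ form a tree without leaves, let $f$ be its leftmost path. Then $\Phi$ puts $f(0)$ on top of~$L$, with the function $X$ coded by~$f$.
\end{enumerate}
In any other case $\Phi$ adds nothing. This operator is $\Sigma^1_1$. Let $F$ be the set generated by~$\Phi$, with its pre-well-order.

In case~2, $f(0) \leq p(0)$ for every live flag, so the step increases $c_H(p)$ and kills all these flags. As $c_H$ never decreases, they stay dead. Consequently the two cases alternate, and no flag is live at a limit stage. At every stage, including the last, either no flag is live or the live flags list exactly the non-empty extendible nodes of~$T_H$. These facts follow by transfinite induction, which is available because $\SID$ includes $\PCA$.

Let $H$ be the history in~$F$. Its order agrees with the order of the stages, and each of its terms satisfies~$\psi$. Since $\Phi(F) \subseteq F$, no flag of $F$ is live, or else case~2 would extend~$H$. Then $T_H$ has no path, or else case~1 would add a live flag.
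\end{proof}

\subsection{Analytic classes}

Work in $\SID$, and let $\C = \{P : \exists Q \forall n\ (P\uh n,Q\uh n) \in V\}$. Call $s \succeq a$ \emph{consistent} if $(s \uh |\sigma(s)|,\sigma(s)) \in V$. For a set $K$ of stems, let $N(s,K)$ be empty if $s$ is not consistent, and otherwise
\[
N(s,K) = \{r \succeq s : r \notin K \mbox{ and } \sigma(r) \mbox{ is a child of } \sigma(s)\}.
\]
Apply Lemma~\ref{lem:id} to the formula $\psi(s,H,X)$ which says: $s \succeq a$, the history $H$ has a limit $Z$ which is a reservoir, $X \leq_s Z$, and $\St(X) \cap N(s,K) = \emptyset$, where $K$ is the index set of~$H$. The limit of the empty history is~$Y$. We obtain a fusion sequence $(Y_s)_{s \in K}$, with limit $Z \leq_a Y$, such that:
\begin{itemize}
\item[(i)] for $s \in K$, $\St(Y_s)$ is disjoint from $N(s,\{r : r <_K s\})$;
\item[(ii)] for $s \succeq a$ in $\St(Z) \setminus K$, every $X \leq_s Z$ has a stem in $N(s,K)$.
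\end{itemize}

\noindent\textbf{Case 1:} $a \in K$. We claim that $[a,Z] \cap \C = \emptyset$. Suppose that $P \in [a,Z]$ belongs to~$\C$, with witness~$Q$, and let $s_n = P_{Q \uh n}$. Each $s_n$ is consistent and $s_0 = a$. If $s_n \in K$, then $s_{n+1} \in \St(Z) \subseteq \St(Y_{s_n})$, so (i) gives $s_{n+1} \in K$ and $s_{n+1} <_K s_n$. This contradicts well-foundedness.

\smallskip
\noindent\textbf{Case 2:} $a \notin K$. Let $O_s$ consist of the extensions of the members of $N(s,K)$, and let $X \leq_a Z$ be given by Lemma~\ref{lem:simultaneous}. Consider $s \succeq a$ in $\St(X) \setminus K$. If $[s,X]$ missed $[O_s]$, then (R3) would give some $X' \leq_s Z$ with no stem in $N(s,K)$, contrary to~(ii). So $[s,X] \subseteq [O_s]$, and in particular $s$ is consistent.

It follows that every $P \in [a,X]$ has prefixes $a = s_0 \prec s_1 \prec \cdots$ outside $K$ with $s_{n+1} \in N(s_n,K)$. Then $Q = \bigcup_n \sigma(s_n)$ witnesses that $P \in \C$. So $[a,X] \subseteq \C$. This completes the proof of Theorem~\ref{thm:higher}.

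\section{The Dual Galvin--Prikry theorem}\label{sec:dual}

\subsection{The space of variable words}

Fix a non-empty finite alphabet~$A$. The empty alphabet reduces to one letter, by treating $x_0$ as that letter and deleting the first position.

Represent a finite $n$-variable word $w$ by the sequence $\langle w_0,\dots,w_n\rangle$, where $w_n = w$ and, for $i<n$, $w_i$ is $w$ cut before the first~$x_i$. Together with a root, these sequences form a computable tree~$T$. Its paths correspond to the $\omega$-variable words by a computable homeomorphism. Let $u \lfin w$ if $u = w[v]$ for some variable word~$v$, let the root be below everything, and put $\St(w) = \{u : u \lfin w\}$.

Then $X \leq Y$ iff $X = Y[U]$ for an $\omega$-variable word~$U$, and these $X$ are the members of $[\epsilon,Y]$. Apart from the root, the stems of $Y$ are the words $Y[v]$ with $v$ finite, and $Y[v]$ has depth $|v|+1$.

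\begin{lemma}\label{lem:cs}
$\ACA$ proves that this is a Ramsey space.
\end{lemma}
\begin{proof}
(R1) and (R2) are immediate. At the root, (R3) is trivial and (R4) is $\OVW$, which is provable in $\ACA$~\cite{ALMP,LP}.

Consider a stem $s = Y[v]$, where $v$ has $k$ variables and length~$m$. Let $A' = A \sqcup \{x_0,\dots,x_k\}$. The proper extensions of $s$ in $\St(Y)$ are the words $Y[v\,x_k\,z]$, where $z$ is a finite variable word over~$A'$. The immediate successors are those for which $z$ has no variable.

Let $V$ be an $\omega$-variable word over $A'$, with fresh variables $y_0,y_1,\dots$ For $i \leq k$, let $p_i$ be the position of the first $x_i$ in $v\,x_k$. Obtain $V^*$ from $V$ by replacing each letter $x_i$ with $x_{p_i}$, and each $y_i$ with $x_{m+1+i}$. Put $Y^V = Y[x_0\cdots x_m V^*]$. Then $Y^V \leq_s Y$, and the proper extensions of $s$ in $\St(Y^V)$ are the words
\[
Y^V[v\,x_k\,z] = Y[v\,x_k\,V[z]].
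\]

For (R4), color each word $z$ over $A'$ according to whether $Y[v\,x_k\,z] \in E$, and let $V$ be given by $\OVW$. For (R3), let $X = Y[U]$ and $s = X[u]$, so that $v = U[u]$. Define $V$ by $U[u\,x_k\,y_0y_1\cdots] = v\,x_k\,V$. Then $Y[v\,x_k\,V[z]] = X[u\,x_k\,z]$ is a stem of~$X$.
\end{proof}

\subsection{Proof of Main Theorem~\ref{main:dgp}}

By Lemma~\ref{lem:cs}, $\ATR$ proves that the space is tame. The upper bounds follow from Theorems~\ref{thm:open} and~\ref{thm:higher}, applied to the root and to $Y = x_0x_1\cdots$.

For the reversals, let $\pi(W)$ be the set of positions of the first occurrences of the variables of~$W$. The map $\pi$ is computable, so the preimage of a $\Gamma$ class is a $\Gamma$ class. Every infinite $H \subseteq \pi(W)$ is of the form $\pi(W[U])$: replace by a fixed letter the variables whose first occurrence is not in~$H$. Hence, if $W$ is homogeneous for $\pi^{-1}(\C)$, then $\pi(W)$ is homogeneous for~$\C$. So $\Gamma\DGP$ for any one alphabet implies $\Gamma\RT$ over $\RCA$, and we conclude by Theorem~\ref{thm:classical}. \qed

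\subsection{Complexity of the solutions}

The same proofs give dual versions of the basis theorems of Solovay~\cite{Solovay} and Clote~\cite{Clote}. Let $\alpha$ be a computable ordinal. A class of $\omega$-variable words has \emph{computable rank $\alpha$} if it consists of the words having a stem in $B \cap O$, where $O$ is a computable set closed under extension, and $B$ is a computable tree with a computable rank function into~$\alpha$.

\begin{theorem}
Let $\C$ be a class of $\omega$-variable words.
\begin{enumerate}
\item If $\C$ is effectively open and its complement contains no class $[\epsilon,W]$, then $[\epsilon,W] \subseteq \C$ for some hyperarithmetic~$W$.
\item If $\C$ has computable rank~$\alpha$, then it has a homogeneous word which is arithmetic in $\emptyset^{(\alpha)}$.
\end{enumerate}
\end{theorem}
\begin{proof}
For the first item, the proof of Theorem~\ref{thm:open} builds $W$ by an arithmetic recursion along an arithmetic well-order.

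For the second, run the proof of Lemma~\ref{lem:clopen} with $B$ ordered by rank, and then by code. The stems of rank $\beta$ form a block of order type at most~$\omega$. Let $Z_\beta$ code the construction before this block, together with its limit. Each instance of (R4) in the block is computable from $Z_\beta$ and the current reservoir. By the low${}_2$ basis theorem for $\OVW$~\cite[Theorem 3.5]{LP}, we can keep $(Z_\beta \oplus Y_s)'' \leq_T Z_\beta''$ throughout the block. A suitable index for this reduction is recognized with a fixed number of jumps of~$Z_\beta$. So there is a constant $c$ such that $Z_{\beta+1} \leq_T Z_\beta^{(c)}$ uniformly.

At a limit ordinal, a fixed number of jumps also suffices to form the limit of the reservoirs. By effective transfinite recursion, $Z_\beta \leq_T \emptyset^{(c\cdot(\beta+1))}$ for a large enough~$c$. Finally, $c \cdot (\alpha+1) < \alpha+\omega$.
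\end{proof}

\section{The strength of the Abstract Ramsey theorem}\label{sec:tdc}

We turn to Main Theorem~\ref{main:tdc}. Theorem~\ref{thm:open} shows that $\TDC$ proves $\Sigma^0_1\ART$, so what remains is the following.

\begin{theorem}\label{thm:reversal}
Over $\RCA$, $\Delta^0_1\ART$ implies $\TDC$.
\end{theorem}

By Theorem~\ref{thm:classical}, we may work in $\ATR$, which proves $\Sigma^1_1$ choice~\cite[V.8.3]{SOSOA}. Fix a well-order $L$ and a formula $\varphi$ such that $\forall b \forall Z \exists W \varphi(b,Z,W)$. As before, we may assume that $\varphi$ is arithmetic. We may also assume that $L$ has a greatest element~$\top$.

A reservoir will carry a countable part of a choice function for~$\varphi$. We shall define a clopen class which is homogeneous only on those reservoirs whose choice function can be iterated along all of~$L$.

\subsection{Tables and large sets}

A \emph{table} is a list $\tau = (Z_k,V_k)_{k \in I}$ of pairs of sets, with $I \subseteq \NN$ coinfinite, such that $\varphi(b,Z_k,(V_k)_b)$ holds for all $k \in I$ and all~$b$, and $Z_k = Z_l$ implies $V_k = V_l$. We view it as the function $\tau(Z_k) = V_k$. Two tables are \emph{compatible} if they agree on their common domain.

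We code $\tau$ by the map which sends $\langle k,p\rangle$ to $(Z_k \oplus V_k)(p)$ if $k \in I$, and to a blank otherwise. A table \emph{extends} $\tau$ if its code agrees with that of $\tau$ at all the non-blank positions of the latter. For $e \in \NN$, let $\tau^e$ be the partial function $Z \mapsto \tau(Z)(e)$ from $2^\NN$ to $\{0,1\}$.

Fix an effective list $(u_j)_{j \in \NN}$ of the continuous maps $2^\NN \to \{0,1\}$, where $u_j(Z)$ depends only on $Z \uh m_j$. We use the classical fact that the sets $\{j : u_j(Z) = 1\}$ form an independent family. For $D \subseteq \NN$ and a finite partial function $\rho$ from $2^\NN$ to $\{0,1\}$, let $D[\rho] = \{j \in D : u_j \supseteq \rho\}$.

\begin{definition}
Let $F \subseteq 2^\NN$ be finite. A set $D$ is \emph{free outside $F$} if $D[\rho] \neq \emptyset$ for every finite $\rho$ whose domain is disjoint from~$F$. It is \emph{$(\tau,e)$-large} if for every finite $\rho \subseteq \tau^e$, the set $D[\rho]$ is free outside some finite subset of $\dom \tau$.
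\end{definition}

The following facts are immediate from the definition.
\begin{itemize}
\item[(a)] $\NN$ is free outside $\emptyset$, and freeness is preserved by enlarging $D$ or~$F$.
\item[(b)] If $D$ is free outside $F$ and $\dom \rho \cap F = \emptyset$, then $D[\rho]$ is free outside $F \cup \dom\rho$.
\item[(c)] Large sets are infinite, since finitely many $u_j$ cannot separate two close enough reals.
\item[(d)] Let $D$ be $(\tau,e)$-large and $i<2$. If $Z \notin \dom\tau$ or $\tau(Z)(e) = i$, then $u_j(Z) = i$ for some $j \in D$.
\end{itemize}

A set $D$ fails to be free outside $F$ iff there are pairwise incomparable binary strings $\nu_1,\dots,\nu_r$, none of which is a prefix of a member of~$F$, and bits $i_1,\dots,i_r$, such that the $\Pi^0_1(D)$ class
\[
\{(Z_1,\dots,Z_r) : \forall l\ (\nu_l \prec Z_l) \wedge \forall j \in D\ \exists l\ (u_j(Z_l) \neq i_l)\}
\]
is non-empty. By compactness, freeness and largeness are therefore arithmetic properties. Moreover, a counterexample to freeness can be found in any coded $\omega$-model of $\WKL$ containing~$D$.

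\begin{lemma}\label{lem:large}
Let $D$ be $(\tau,e)$-large and $E \subseteq \NN$. Let $\upsilon$ be a table extending~$\tau$, whose domain is a countable coded $\omega$-model $\M$ of $\WKL$ containing $D$ and~$E$. Then $D \cap E$ or $D \setminus E$ is $(\upsilon,e)$-large.
\end{lemma}
\begin{proof}
First, $D$ is $(\upsilon,e)$-large. To see this, split a finite $\rho \subseteq \upsilon^e$ into its parts inside and outside $\dom\tau$. Apply largeness to the first part, and (b) to the second.

Suppose that $D \cap E$ is not $(\upsilon,e)$-large, as witnessed by~$\rho_0$. By (a), it suffices to check the largeness of $D \setminus E$ for finite $\rho$ with $\rho_0 \subseteq \rho \subseteq \upsilon^e$. Let $F \subseteq \M$ be a finite set outside which $D[\rho]$ is free. The set $(D \cap E)[\rho]$ belongs to $\M$ and is not free outside~$F$. So there is a finite $\rho'$, with domain in $\M \setminus F$, such that $(D \cap E)[\rho][\rho'] = \emptyset$. Then $(D \setminus E)[\rho]$ includes $D[\rho][\rho']$, which by (b) is free outside $F \cup \dom\rho'$.
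\end{proof}

\subsection{The coloring}

The following recursive procedure reads numbers one at a time from an input $P \in \NN^\NN$. A \emph{call} with argument $\langle b,n\rangle$, where $b \in L$, proceeds as follows.
\begin{enumerate}
\item It reads the next number $j$ of the input.
\item It defines a binary string $z$ of length $m_j$, from left to right. If $k = \langle c,m\rangle$ with $c <_L b$, then $z(k)$ is the value returned by a call with argument~$k$. Otherwise $z(k) = 0$.
\item It returns the value of $u_j$ on the extensions of~$z$.
\end{enumerate}
For each $P$, transfinite induction on $b$ shows that every call returns, wherever in $P$ it starts. Hence the class
\[
\C = \{P : \mbox{the call } \langle \top,0\rangle \mbox{ returns $1$ on input } P\}
\]
is $\Delta^0_1$. Given a finite sequence~$s$, run the call $\langle\top,0\rangle$ on~$s$. Let $e(s)$ be the argument of the call which is about to read the entry following~$s$, or $0$ if the run has already ended.

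\subsection{The space}

A reservoir $Y$ consists of one \emph{register} $(\tau_s,D_s,g_s)$ for each finite sequence~$s$, subject to the following arithmetic condition:
\begin{itemize}
\item[$(*)_s$] $\tau_s$ is a table, it is compatible with $\tau_r$ whenever $\#r<\#s$, and $D_s$ is $(\tau_s,e(s))$-large.
\end{itemize}
The function $g_s$ is required to be a witness for $(*)_s$ in Kleene normal form. This makes the requirement on $s$ a closed condition on $g_s$ and on the pairs $(\tau_r,D_r)$ with $\#r \leq \#s$. By $\Sigma^1_1$ choice, any family of pairs satisfying all the $(*)_s$ can be completed with witnesses. For example, empty tables with $D_s = \NN$ give a reservoir.

We present $Y$ as a member of $\NN^\NN$, in such a way that $Y \uh n$ records exactly the first $n$ values of the three components of each register $s$ with $\#s<n$. Let $T$ be the tree of the finite records which violate none of the closed conditions. Its paths are the reservoirs. For $x \in T$, let
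\[
\St(x) = \{s : \#s \leq |x| \mbox{ and } s(i) \in D_{s \uh i} \mbox{ for all } i<|s|\}.
\]
By our coding of sequences, this set is determined by~$x$. Let $y \lfin x$ if $|y| \leq |x|$, $\#y \leq \#x$, and, on the positions recorded in~$y$, the sets $D_s$ of $y$ are included in those of~$x$ and the tables of $y$ extend those of~$x$. This is a quasi-order. For reservoirs, we get
\[
X \leq Y \iff \forall s\ \big(D^X_s \subseteq D^Y_s \mbox{ and } \tau^X_s \mbox{ extends } \tau^Y_s\big).
\]
Moreover, $\Succ_Y(s) = D^Y_s$ and $d_Y(s) = \#s$ for $s \in \St(Y)$. So we have $X \leq_s Y$ as soon as $X \leq Y$ and the registers $r$ with $\#r<\#s$ are unchanged. Let $\tau^Y$ be the union of the functions $\tau^Y_s$. It is a function with countable domain.

\begin{lemma}\label{lem:space}
$(T,\lfin,\St)$ is a Ramsey space.
\end{lemma}
\begin{proof}
(R1) is clear, and (R2) follows from~(c).

For (R3), let $X \leq Y$ and $s \in \St(X)$. Let $Y'$ keep the registers $r$ of $Y$ with $\#r<\#s$, and take the other pairs $(\tau_r,D_r)$ from~$X$, with new witnesses. All its tables are restrictions of $\tau^X$, so they are compatible. Thus $Y'$ is a reservoir and $Y' \leq_s Y$. The extensions of $s$ have codes at least $\#s$, so $\St(Y')$ and $\St(X)$ contain the same ones.

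For (R4), let $s \in \St(Y)$ and $E \subseteq \NN$. Take a countable coded $\omega$-model $\M$ of $\WKL$ containing $\tau_s$, $D_s$ and~$E$~\cite[VIII.2.11]{SOSOA}. By $\Sigma^1_1$ choice, attach to each index of a set $Z \in \M$ a set $V$ such that $\forall b\ \varphi(b,Z,(V)_b)$. Send $Z$ to $\tau^Y(Z)$ if this is defined, and otherwise to the set attached to its least index. Write these pairs on every second unused row of~$\tau_s$.

We obtain a table $\upsilon$ with domain~$\M$, which extends $\tau_s$ and is compatible with all the tables of~$Y$. By Lemma~\ref{lem:large}, one set $D'$ among $D_s \cap E$ and $D_s \setminus E$ is $(\upsilon,e(s))$-large. Replace $(\tau_s,D_s)$ with $(\upsilon,D')$, and renew the witnesses $g_r$ for $\#r \geq \#s$. The resulting reservoir is as required.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:reversal}}

By Lemma~\ref{lem:space} and $\Delta^0_1\ART$, there is a reservoir $X$ such that $[\epsilon,X]$ is included in $\C$ or disjoint from it. Let $\tau = \tau^X$. By diagonalization, fix a set $G$ different from $(Z)_c$ for all $Z \in \dom\tau$ and all~$c$. Define by arithmetic transfinite recursion
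\[
W_b = \begin{cases} (\tau(W_{<b}))_b & \mbox{if } W_{<b} \in \dom\tau,\\ G & \mbox{otherwise.}\end{cases}
\]

\noindent\textbf{Claim.} \emph{Suppose that a call with argument $\langle b,n\rangle$ starts just after reading $s \in \St(X)$. Let $i<2$ be such that $i = W_b(n)$ or $W_{<b} \notin \dom\tau$. Then $s$ has an extension in $\St(X)$ on which this call returns~$i$.}

\smallskip
The claim is arithmetic, and we prove it by transfinite induction on~$b$. We have $e(s) = \langle b,n\rangle$. Since $\tau_s$ is a restriction of~$\tau$, either $W_{<b} \notin \dom\tau_s$ or $\tau_s(W_{<b})(e(s)) = i$. By (d), there is $j \in D_s$ with $u_j(W_{<b}) = i$. Extend $s$ by~$j$. The call then makes finitely many calls $\langle c,m\rangle$ with $c <_L b$. By the induction hypothesis, we can go on extending within $\St(X)$ so that each of them returns $W_c(m)$. Then $z = W_{<b}\uh m_j$, and the call returns~$i$. This proves the claim.

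If $W_{<\top} \notin \dom\tau$, the claim for $s = \epsilon$ and both values of $i$ shows that $[\epsilon,X]$ meets $\C$ and its complement. So $W_{<\top} \in \dom\tau$. By the choice of~$G$, no $W_b$ with $b <_L \top$ is equal to~$G$. Thus $W_{<b} \in \dom\tau$ for all $b \in L$, and the definition of a table gives $\varphi(b,W_{<b},W_b)$. This proves Theorem~\ref{thm:reversal}, and with it Main Theorem~\ref{main:tdc}. \qed

\section{Applications and conclusion}\label{sec:applications}

\subsection{Milliken's theorems}

Two other infinite-dimensional theorems are due to Milliken. The first~\cite{Milliken75} extends Hindman's theorem. It states that every Borel or analytic class of infinite block sequences $F_0<F_1<\cdots$ of finite sets contains all or none of the block sequences of finite unions taken from some block sequence. The second~\cite{Milliken81} is the corresponding statement for the infinite strong subtrees of $2^{<\omega}$.

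\begin{corollary}
The four items of Main Theorem~\ref{main:dgp} also hold for Milliken's theorem on block sequences and for Milliken's theorem on strong subtrees.
\end{corollary}
\begin{proof}
Represent a block sequence by its blocks and a strong subtree by its levels. Let $y \lfin x$ if the blocks of $y$ are unions of blocks of~$x$, or if $y$ is a strong subtree of~$x$, respectively. Put $\St(x) = \{y : y \lfin x\}$. Axioms (R1) and (R2) are clear.

For (R3), keep the first $d_Y(s)$ blocks or levels of~$Y$ and continue with the part of $X$ above~$s$. For trees, also fill the cones which are not above the top level of~$s$ with strong subtrees of $Y$ having the same levels. Axiom (R4) follows from the finite unions theorem, provable in $\ACA^+$~\cite{BHS}, or from the Halpern--L\"auchli theorem, provable in $\ACA$~\cite{ACDMP}. So both spaces are tame, and Theorems~\ref{thm:open} and~\ref{thm:higher} apply.

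The reversals go as in Section~\ref{sec:dual}, where $\pi$ gives the minima of the blocks, or the set of levels.
\end{proof}

For any other space, such as Carlson's space of variable words~\cite{Carlson}, our theorems reduce the problem of upper bounds to the analysis of its axioms, chiefly the pigeonhole principle.

\subsection{Summary}

Table~\ref{tab} collects the equivalences over $\RCA$.

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c}
Colorings & Partitions, block sequences, trees & All Ramsey spaces\\ \hline
clopen, open & $\ATR$ & $\TDC$\\
$\Delta^0_2$, $\Sigma^0_k$ ($k \geq 2$) & $\PCA$ & $\PCA$\\
Borel & $\PTR$ & $\PTR$\\
analytic & $\SID$ & $\SID$
\end{tabular}
\caption{The strength of the infinite-dimensional Ramsey theorems.}\label{tab}
\end{table}

One question is left open. In the space of Section~\ref{sec:tdc}, the reservoirs are not the objects being colored, as Todorcevic's axioms allow. For topological Ramsey spaces, where the two sorts coincide, we only know that the open case of the abstract theorem lies between $\ATR$ and $\TDC$.

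\end{document}
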